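\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\FL}{FL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\V}{\mathbf{V}}
\newcommand{\FV}{\mathrm{F}_{\mathbf{V}}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Congruence-preserving extensions of countable lattices]
{Adjustment sequences and congruence-preserving extensions of countable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1999, G.~Gr\"atzer and E.~T. Schmidt proved that every finite lattice has a sectionally complemented congruence-preserving extension. It is known that a lattice of cardinality $\aleph_1$ need not have a congruence-preserving extension with permutable congruences. The countable case has remained open.

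We settle this case in the negative. The free lattice on three generators has no congruence-preserving extension with $m$-permutable congruences, for any $m\geq 2$. In particular, it has none that is sectionally complemented or relatively complemented. The same is true of the free modular lattice on five generators and, more generally, of the free lattice on five generators in any variety that contains all finite dimensional subspace lattices over some field.

The proof is based on the adjustment sequences that G.~Gr\"atzer and F.~Wehrung used to study the $M_3[L]$ and $M_4[L]$ constructions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

G.~Gr\"atzer and E.~T. Schmidt \cite{GS} proved that a finite lattice $L$ can be enlarged to a finite, sectionally complemented lattice $K$ so that the restriction map $\Con K\to\Con L$ is bijective. An extension with bijective restriction map is called \emph{congruence-preserving}.

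There are two positive results for infinite lattices. G.~Gr\"atzer, H.~Lakser, and F.~Wehrung \cite{GLW} found a relatively complemented congruence-preserving extension of every lattice that is the union of an increasing sequence of sublattices with finitely many congruences. This covers all countable, locally finite lattices. F.~Wehrung \cite{W} obtained the same conclusion for all lattices whose compact congruences are closed under binary intersection.

Sectionally complemented lattices and relatively complemented lattices have permutable congruences, and this is the source of the negative results. Recall that the equivalence relations $\alpha$ and $\beta$ \emph{$m$-permute}, if the products $\alpha\circ\beta\circ\alpha\circ\cdots$ and $\beta\circ\alpha\circ\beta\circ\cdots$, with $m$ factors each, are equal; permutability is the case $m=2$. By the work of M.~Plo\v s\v cica, J.~T\r uma, and F.~Wehrung \cite{PTW}, \cite{TW01}, the free lattice on $\aleph_2$ generators has no congruence-preserving extension with permutable congruences. The question for smaller lattices is discussed in the survey \cite{TW02}. P.~Gillibert and F.~Wehrung \cite{GiW} lowered $\aleph_2$ to $\aleph_1$, and P.~Gillibert \cite{Gi} constructed a lattice of cardinality $\aleph_1$ that has no congruence-preserving extension with $m$-permutable congruences, for any~$m$.

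These methods work within locally finite varieties, where, by \cite{GLW}, there is no countable counterexample. They leave the following questions open:

\smallskip

1. Does every countable lattice have a congruence-preserving extension that is relatively complemented, or sectionally complemented, or at least has permutable congruences?

2. Does every countable lattice have a congruence-preserving extension with $m$-permutable congruences, for some $m$?

\smallskip

We answer both: \emph{the free lattice on three generators and the free modular lattice on five generators have no such extension}. The extension is allowed to be of any cardinality, and it need not be modular.

Our main tool comes from G.~Gr\"atzer and F.~Wehrung \cite{GW}. They call a tuple \emph{balanced}, if its pairwise meets are equal, and they try to reach the least balanced tuple above a given one by iterating lattice polynomials. They show that this \emph{adjustment sequence} may never terminate, even for a quadruple of subspaces, and conclude that a tensor product of lattices need not be a lattice.

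We exploit the contrast between the finitely many equations that make a tuple balanced and the infinitely many terms of the adjustment sequence that such a tuple bounds. (It is convenient to work with the dual notions.) Permutability creates a tuple that is balanced modulo two congruences. By compactness, it remains balanced in every quotient close enough to the subdirect product of the two. We construct such quotients in which the adjustment sequence, after many steps, crosses the bound. A related use of nonterminating iterations, to refute coherence of a variety, is due to T.~Kowalski and G.~Metcalfe \cite{KM}.

In Section~\ref{S:cont}, we isolate the properties of congruence-preserving extensions that we need. Section~\ref{S:adjust} introduces the adjustment sequence and a quadruple of modules. In Section~\ref{S:systems}, we show that the homogeneous components of this quadruple, with a fifth subspace added, approach a subdirect product. Section~\ref{S:five} reduces the number of generators to five. We prove the result on modular lattices, Theorem~\ref{T:modular}, in Section~\ref{S:modular}, and the result on three generators, Theorem~\ref{T:three}, in Section~\ref{S:three}. Section~\ref{S:discussion} contains some comments and problems.

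\section{Continuous extensions}\label{S:cont}

The following notion is a variant of the semilattice-valued measures of \cite{W}.

\begin{definition}\label{D:cont}
A \emph{continuous extension} of a lattice $L$ is a lattice $K$ containing $L$ as a sublattice, together with a map $\theta\mapsto\wh\theta$ from $\Con L$ to $\Con K$ such that
\begin{enumerate}
\item the restriction of $\wh\theta$ to $L$ is $\theta$;
\item the map preserves binary intersections (so it is isotone);
\item the map preserves unions of increasing sequences.
\end{enumerate}
The extension is \emph{$m$-permutable}, if $\wh\alpha$ and $\wh\beta$ $m$-permute, for all $\alpha$, $\beta\in\Con L$.
\end{definition}

\begin{lemma}\label{L:basic}
Let $L$ be a lattice and let $m\geq2$.
\begin{enumerate}
\item Every congruence-preserving extension of $L$ is a continuous extension.
\item If $L$ has an $m$-permutable continuous extension, then so does every homomorphic image of $L$.
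\item If a continuous extension of $L$ has an $m$-permutable continuous extension, then so does $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction map is a bijection that preserves intersections, so it is an isomorphism of complete lattices. Take its inverse.

(2) If $K$ is such an extension of $L$ and $\varphi\in\Con L$, then $K/\wh\varphi$ is such an extension of $L/\varphi$, with the map $\theta/\varphi\mapsto\wh\theta/\wh\varphi$, for $\theta\supseteq\varphi$.

(3) Compose the two maps.
\end{proof}

\begin{lemma}\label{L:limit}
Let $K$ be a continuous extension of $L$, and let $\pi$, $\kappa$, and $\theta_N$, for $N<\omega$, be congruences of $L$. Assume that each pair in $\pi\cap\kappa$ belongs to $\theta_N$, for all sufficiently large $N$. Then each pair in $\wh\pi\cap\wh\kappa$ belongs to $\wh\theta_N$, for all sufficiently large~$N$.
\end{lemma}

\begin{proof}
The congruences $\nu_n=\bigcap_{N\geq n}\theta_N$ form an increasing sequence whose union contains $\pi\cap\kappa$. Hence $\wh\pi\cap\wh\kappa\subseteq\bigcup_n\wh\nu_n$. Finally, $\wh\nu_n\subseteq\wh\theta_N$, for $N\geq n$.
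\end{proof}

\section{The adjustment sequence}\label{S:adjust}

We dualize the polynomials of the $M_4[L]$ construction of \cite{GW}. A quadruple $y=\tup{y_0,y_1,y_2,y_3}$ in a lattice is \emph{cobalanced}, if the six joins $y_i\vee y_j$, for $i<j$, are equal. Define $y^{(0)}=y$ and
\[
 y^{(n+1)}_i=y^{(n)}_i\wedge
 \bigwedge\bigl(\,y^{(n)}_j\vee y^{(n)}_k \bigm| j<k<4,\ i\notin\{j,k\}\,\bigr).
\]
We call $y^{(0)}\geq y^{(1)}\geq\cdots$ the \emph{adjustment sequence} of $y$. Its entries are lattice terms in $y$, so they are preserved by homomorphisms.

\begin{lemma}\label{L:adjust}
If $b$ is cobalanced and $b\leq y$, then $b\leq y^{(n)}$, for all $n$. In a lattice of finite length, $y^{(n)}$ is cobalanced, for some $n$.
\end{lemma}

\begin{proof}
The equation $y^{(1)}=y$ says that the join of any two entries contains the other two, that is, that $y$ is cobalanced. The first statement follows because the map $y\mapsto y^{(1)}$ is isotone, and the second because the sequence is decreasing.
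\end{proof}

Let $\FF$ be a field and let $R=\FF[s,t]$, graded by total degree. For a graded module $M$, we denote by $M_N$ its component of degree $N$. Consider the graded module $W=R^2$ and its graded submodules
\[
 X_0=R\tup{1,0},\quad X_1=R\tup{0,1},\quad X_2=R\tup{1,1},\quad X_3=R\tup{s,t}.
\]
We write $X_{i,N}$ for $(X_i)_N$. Quadruples of this kind are familiar from the classification of I.~M. Gelfand and V.~A. Ponomarev \cite{GP}.

\begin{lemma}\label{L:zero}
Let $E$ be a vector space over $\FF$ and let $N\geq0$. If the subspaces $Y_i\subseteq E\otimes X_{i,N}$, for $i<4$, form a cobalanced quadruple, then they are all zero.
\end{lemma}

\begin{proof}
Let $S$ be the common value of the pairwise sums. There are subspaces $I\subseteq E\otimes R_N$ and $J\subseteq E\otimes R_{N-1}$ (where $R_{-1}=0$) such that
\[
 Y_2=\{\,\tup{f,f}\mid f\in I\,\},\qquad Y_3=\{\,\tup{sf,tf}\mid f\in J\,\}.
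\]
Projecting $Y_1+Y_2=Y_1+Y_3$ on the first coordinate, we get $I=sJ$. Projecting $Y_0+Y_2=Y_0+Y_3$ on the second coordinate, we get $I=tJ$. If $J\neq0$, take a nonzero $f\in J$ of maximal degree in $s$; then $sf\notin tJ$, a contradiction. So $J=I=0$ and $S=Y_2+Y_3=0$.
\end{proof}

\section{Three systems of subspaces}\label{S:systems}

A \emph{system} $\mathcal Q=\tup{Q;Y_0,Y_1,Y_2,Y_3;Z}$ consists of a finite dimensional $\FF$-vector space $Q$ and five subspaces. For $\lambda\in\FF-\{0,1\}$ and $N\geq0$, put $h=s-\lambda t$ and define
\begin{align*}
 \mathcal W_N^\lambda&=\tup{W_N;\ X_{0,N},X_{1,N},X_{2,N},X_{3,N};\ (hW)_N},\\
 \mathcal S_N&=\tup{W_N;\ X_{0,N},X_{1,N},X_{2,N},X_{3,N};\ W_N},\\
 \mathcal T^\lambda&=\tup{\FF^2;\ \FF\tup{1,0},\FF\tup{0,1},\FF\tup{1,1},\FF\tup{\lambda,1};\ 0}.
\end{align*}
The subspace $(hW)_N$ has codimension $2$ in $W_N$, and any two of the four lines of $\mathcal T^\lambda$ span $\FF^2$.

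For $N>0$, one may think of $\mathcal W_N^\lambda$ as an extension with kernel $\mathcal S_{N-1}$ and quotient~$\mathcal T^\lambda$. By Lemma~\ref{L:zero}, it does not split. We now show that, for a generic $\lambda$ and large~$N$, a given lattice equation cannot detect this.

For the rest of this section, let $\FF=\kk(\lambda)$, where $\lambda$ is transcendental over the field~$\kk$. Let $E$ be a finite dimensional $\kk$-vector space with subspaces $U_1,\dots,U_l$. For a lattice term $p$ in $l+5$ variables and a system $\mathcal Q$, put
\[
 p[\mathcal Q]=p(U_1\otimes Q,\dots,U_l\otimes Q,\ E\otimes Y_0,\dots,E\otimes Y_3,\ E\otimes Z),
\]
where the tensor products are over $\kk$. This is an $\FF$-subspace of $E\otimes Q$.

\begin{lemma}\label{L:split}
Let $p$ and $q$ be lattice terms such that $p[\mathcal T^\lambda]=q[\mathcal T^\lambda]$ and $p[\mathcal S_N]=q[\mathcal S_N]$, for all $N\geq0$. Then $p[\mathcal W^\lambda_N]=q[\mathcal W^\lambda_N]$, for all sufficiently large $N$.
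\end{lemma}

\begin{proof}
Put $M=E\otimes W$, a finitely generated graded $R$-module. Let $G$ be the list of its graded submodules
\[
 U_1\otimes W,\dots,U_l\otimes W,\ E\otimes X_0,\dots,E\otimes X_3.
\]
Taking the component of degree $N$ preserves sums and intersections of graded submodules. So the hypothesis on the $\mathcal S_N$ gives
\begin{equation}\label{E:generic}
 p(G,M)=q(G,M),
\end{equation}
and we have to show that the finitely generated graded module
\[
 H=\bigl(p(G,hM)+q(G,hM)\bigr)\big/\bigl(p(G,hM)\cap q(G,hM)\bigr)
\]
vanishes in large degrees.

Localization also preserves finite sums and intersections. If $\mathfrak p$ is a prime ideal with $h\notin\mathfrak p$, then $hM_{\mathfrak p}=M_{\mathfrak p}$, so $H_{\mathfrak p}=0$ by \eqref{E:generic}.

Now let $\mathfrak p=hR$ and $O=R_{\mathfrak p}$. Since $\lambda t$ and $t$ are algebraically independent over~$\kk$, no nonzero element of $\kk[s,t]$ is divisible by $h$. Thus $O$ contains the field $\kk'=\kk(s,t)$. This field maps onto the residue field $O/hO=\kk(\lambda,t)$, by $s\mapsto\lambda t$. Therefore,
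\[
 O=\kk'\oplus hO
\]
as a $\kk'$-vector space. Put $M'=E\otimes(\kk')^2$, so that $M_{\mathfrak p}=O\otimes_{\kk'}M'$. For $\kk'$-subspaces $Y\subseteq Y'$ of $M'$, define the $O$-submodule
\[
 [Y,Y']=(O\otimes_{\kk'}Y)+(hO\otimes_{\kk'}Y')=Y\oplus(hO\otimes_{\kk'}Y').
\]
The last expression shows that sums and intersections of these submodules are computed componentwise. We have $M_{\mathfrak p}=[M',M']$ and $hM_{\mathfrak p}=[0,M']$. The members of $G$ localize to the modules $[Y,Y]$, where $Y$ runs through the list $G'$ consisting of the spaces $U_i\otimes(\kk')^2$ and the tensor products of $E$ with the $\kk'$-lines through $\tup{1,0}$, $\tup{0,1}$, $\tup{1,1}$, $\tup{s,t}$. Hence
\begin{align*}
 p(G,hM)_{\mathfrak p}&=[\,p(G',0),\ p(G',M')\,],\\
 p(G,M)_{\mathfrak p}&=[\,p(G',M'),\ p(G',M')\,],
\end{align*}
and the same holds for $q$. By \eqref{E:generic}, $p(G',M')=q(G',M')$. Extension of scalars along the $\kk$-embedding $\FF\to\kk'$, $\lambda\mapsto s/t$, is a lattice embedding, and it takes $p[\mathcal T^\lambda]$ to $p(G',0)$ and $q[\mathcal T^\lambda]$ to $q(G',0)$. So $p(G',0)=q(G',0)$, and we conclude that $H_{\mathfrak p}=0$.

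We have shown that every prime ideal containing the annihilator of $H$ properly contains $hR$. A minimal such prime is homogeneous and $R/hR\cong\FF[t]$, so it must be $sR+tR$. Thus a power of $sR+tR$ annihilates $H$. Since $H$ is finitely generated, $H_N=0$, for large $N$.
\end{proof}

\section{Five generators}\label{S:five}

We denote by $\Sub V$ the lattice of subspaces of a vector space $V$. In this section, we encode any finite list of subspaces by five subspaces. The zigzag quadruple that we use goes back to \cite{GP} and to A.~Day, C.~Herrmann, and R.~Wille \cite{DHW}.

Let $k\geq2$, let $e_1,\dots,e_k$ be the standard basis of $\FF^k$, and define
\begin{alignat*}{2}
 A&=\operatorname{span}\{\,e_i\mid i\text{ even}\,\},\qquad&
 C&=\operatorname{span}\{\,e_i+e_{i+1}\mid i<k,\ i\text{ even}\,\},\\
 B&=\operatorname{span}\{\,e_i\mid i\text{ odd}\,\},&
 D&=\operatorname{span}\{\,e_i+e_{i+1}\mid i<k,\ i\text{ odd}\,\}.
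\end{alignat*}

\begin{lemma}\label{L:five}
There are lattice terms $g_1,\dots,g_k$ in five variables with the following property. For every $\FF$-vector space $V$ with subspaces $V_1,\dots,V_k$, the value of $g_l$ at
\begin{equation}\label{E:five}
 V\otimes A,\quad V\otimes B,\quad V\otimes C,\quad V\otimes D,\quad
 \sum_{i=1}^k\bigl((V_i\otimes\FF^k)\cap(V\otimes e_i)\bigr)
\end{equation}
is $V_l\otimes\FF^k$.
\end{lemma}

\begin{proof}
Let $I$ be the span of $e_i,\dots,e_j$, where $i<j$. The intersection of $I$ with any of $A$, $B$, $C$, $D$ is spanned by those of the displayed vectors that lie in $I$. It follows that the span of $e_{i+1},\dots,e_j$ is $(B\cap I)+(D\cap I)$, if $i$ is even, and $(A\cap I)+(C\cap I)$, if $i$ is odd. Similarly, the span of $e_i,\dots,e_{j-1}$ is $(B\cap I)+(C\cap I)$, if $j$ is even, and $(A\cap I)+(D\cap I)$, if $j$ is odd.

Starting from $\FF^k=A+B$, we obtain in this way lattice terms in $A$, $B$, $C$, $D$ for all $\FF e_i$ and all $\FF e_i+\FF e_{i+1}$, hence also for all $\FF(e_i+e_{i+1})$. The map $Y\mapsto V\otimes Y$ is a lattice homomorphism, so the same terms yield $V\otimes e_i$ and $V\otimes(e_i+e_{i+1})$.

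The intersection of $V\otimes e_l$ with the fifth subspace in \eqref{E:five} is $V_l\otimes e_l$. For $|i-j|=1$, we have
\[
 \bigl((V_l\otimes e_i)+(V\otimes(e_i+e_j))\bigr)\cap(V\otimes e_j)=V_l\otimes e_j.
\]
This gives terms for all $V_l\otimes e_j$. Let $g_l$ be their join.
\end{proof}

\section{The modular case}\label{S:modular}

We denote by $\FV(n)$ the free lattice on $n$ generators in the variety $\V$.

\begin{theorem}\label{T:modular}
Let $\V$ be a variety of lattices that contains the subspace lattices of all finite dimensional vector spaces over some field. Then $\FV(5)$ has no $m$-permutable continuous extension, for any $m\geq2$. In particular, it has no congruence-preserving extension with $m$-permutable congruences.
\end{theorem}

\begin{proof}
Put $L=\FV(5)$, with bounds $0$ and $1$, and put $r=m-1$. Let $\FF_0$ be the prime subfield of the given field, and let $\FF=\FF_0(\lambda_1,\dots,\lambda_r)$, where the $\lambda_j$ are algebraically independent.

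By extension of scalars, $\V$ contains $\Sub\FF_0^n$, for all $n$. So it contains the subspace lattice of every $\FF_0$-vector space, since the failure of an identity is witnessed by finitely many vectors. Every $\FF$-subspace is an $\FF_0$-subspace; hence $\V$ contains the subspace lattice of every $\FF$-vector space.

\smallskip

\emph{The homomorphisms.} Apply Lemma~\ref{L:five} with $k=5r$. View $g_1,\dots,g_k$ as elements of $L$, and rename them
\[
 x_{j0},\ x_{j1},\ x_{j2},\ x_{j3},\ d_j\qquad(1\leq j\leq r).
\]
Given systems $\mathcal Q_1,\dots,\mathcal Q_r$, let $V=Q_1\otimes\dots\otimes Q_r$. Tensoring each of the five subspaces of $\mathcal Q_j$ with all the other factors, we obtain $5r$ subspaces of $V$, which we list in the same order. Send the free generators of $L$ to the subspaces \eqref{E:five}. This defines a homomorphism
\[
 \varphi(\mathcal Q_1,\dots,\mathcal Q_r)\colon L\to\Sub(Q_1\otimes\dots\otimes Q_r\otimes\FF^k).
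\]
It preserves the bounds, because $A$ and $B$ are complementary. It takes $x_{ji}$ and $d_j$ to the subspaces $Y_i$ and $Z$ of $\mathcal Q_j$, respectively, tensored with all the other factors.

\smallskip

\emph{The two congruences.} Define a chain in $L$ by
\[
 w_0=1,\qquad w_j=d_j\vee\dots\vee d_r\quad(1\leq j\leq r),\qquad w_{r+1}=0.
\]
For $j\geq0$, let $\alpha_j$ be the congruence of $L$ generated by the pairs $\tup{w_i,w_{i+1}}$ with $0\leq i\leq r$ and $i\not\equiv j\pmod 2$. It depends only on the parity of $j$, and
\[
 \tup{1,0}\in\alpha_1\circ\alpha_2\circ\dots\circ\alpha_{r+1}.
\]

Assume that $K$ is an $m$-permutable continuous extension of $L$. Then there are $z_0,\dots,z_{r+1}\in K$ with
\begin{equation}\label{E:path}
 z_0=1,\qquad z_{r+1}=0,\qquad z_j\equiv z_{j+1}\pmod{\wh\alpha_j}\quad(0\leq j\leq r).
\end{equation}
Replacing $z_j$ by $(z_j\vee0)\wedge1$, we may assume that all the $z_j$ lie in the interval $[0,1]$ of $K$. All our computations take place in this interval.

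\smallskip

\emph{The induction.} Put $c_0=0$ and $c_j=d_1\vee\dots\vee d_j$. We shall find integers $N_1,\dots,N_r$ and unary lattice polynomials $f_0,\dots,f_r$ with coefficients in $L$ such that the kernel $\pi_j$ of
\[
 \varphi_j=\varphi\bigl(\mathcal W^{\lambda_1}_{N_1},\dots,\mathcal W^{\lambda_j}_{N_j},
 \mathcal T^{\lambda_{j+1}},\dots,\mathcal T^{\lambda_r}\bigr)
\]
satisfies, for $0\leq j\leq r$,
\begin{align}
 f_j(z_{j+1})&\equiv1\pmod{\wh\pi_j},\label{E:one}\\
 f_j(0)&\equiv c_j\pmod{\pi_j}.\label{E:zero}
\end{align}

Let $f_0$ be the identity. Since $\varphi_0(w_i)=0$, for all $i\geq1$, we have $\alpha_0\subseteq\pi_0$. So \eqref{E:one}, for $j=0$, follows from \eqref{E:path}, while \eqref{E:zero} is trivial.

Let $1\leq j\leq r$, and assume that $N_1,\dots,N_{j-1}$ and $f_{j-1}$ have been found. In the definition of $\varphi_{j-1}$, the $j$-th system is $\mathcal T^{\lambda_j}$. Let $\theta_N$ and $\kappa_N$ be the kernels of the homomorphisms obtained by replacing it with $\mathcal W_N^{\lambda_j}$ and with $\mathcal S_N$, respectively. Put $\kappa=\bigcap_N\kappa_N$.

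Modulo $\kappa$, we have $d_j\equiv1$, and $d_i\equiv0$, for $i>j$. So $w_i\equiv1$, for $i\leq j$, and $w_i\equiv0$, for $i>j$. Therefore,
\begin{equation}\label{E:kappa}
 \alpha_j\subseteq\kappa.
\end{equation}

The systems in the places other than $j$ are defined over $\kk=\FF_0(\lambda_i\mid i\neq j)$, and so are $A$, $B$, $C$, $D$, and the $e_i$. Let $E$ be the tensor product of $\kk^k$ and the $\kk$-forms of the underlying spaces of these systems. If $\mathcal Q=\tup{Q;Y_0,\dots,Y_3;Z}$ is put in place $j$, then the five subspaces \eqref{E:five} are given by lattice terms in the $E\otimes Y_i$, in $E\otimes Z$, and in finitely many $U\otimes Q$, with $U$ a $\kk$-subspace of $E$. Neither the terms nor the subspaces $U$ depend on $\mathcal Q$. Since $\lambda_j$ is transcendental over $\kk$, Lemma~\ref{L:split} applies: each pair in $\pi_{j-1}\cap\kappa$ belongs to $\theta_N$, for all sufficiently large $N$. This is the hypothesis of Lemma~\ref{L:limit}.

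Now define in $K$
\[
 u=f_{j-1}(z_j),\qquad v=f_{j-1}(z_{j+1}),\qquad
 b_i=(x_{ji}\wedge u)\vee v\quad(i<4).
\]
Modulo $\wh\pi_{j-1}$, we have $u\equiv1$, by the induction hypothesis, and $x_{ji}\vee x_{ji'}\equiv1$, for $i\neq i'$, by the definition of $\mathcal T^{\lambda_j}$. Hence $b_i\vee b_{i'}\equiv1$. Modulo $\wh\kappa$, we have $u\equiv v$, by \eqref{E:path} and \eqref{E:kappa}. Hence $b_i\equiv v$, for all $i$; moreover, $d_j\equiv1$. So the statement
\begin{equation}\label{E:finite}
 b=\tup{b_0,b_1,b_2,b_3}\text{ is cobalanced and }b_0\vee b_1\vee d_j=1
\end{equation}
holds modulo both $\wh\pi_{j-1}$ and $\wh\kappa$. It consists of finitely many equations. By Lemma~\ref{L:limit}, we can choose $N_j=N$ so that \eqref{E:finite} holds modulo $\wh\theta_N=\wh\pi_j$.

Next we define $f_j$. For a variable $\xi$, consider the quadruple of polynomials
\[
 y(\xi)=\tup{\,x_{ji}\vee f_{j-1}(\xi)\mid i<4\,}.
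\]
Write the space on which $\varphi_j$ is realized as $E'\otimes W_N$, where $E'$ is the tensor product over $\FF$ of the factors other than the $j$-th. Then $\varphi_j(c_{j-1})=U'\otimes W_N$, for a subspace $U'$ of $E'$. We claim that
\begin{equation}\label{E:persist}
 f_{j-1}(0)\equiv c_{j-1}\pmod{\pi_j}.
\end{equation}
To obtain this, we carry through the induction the following stronger form of \eqref{E:zero}:
\begin{equation}\label{E:strong}
 \begin{gathered}
 \text{$f_j(0)$ and $c_j$ have the same image under}\\
 \varphi\bigl(\mathcal W^{\lambda_1}_{N_1},\dots,\mathcal W^{\lambda_j}_{N_j},
 \mathcal Q_{j+1},\dots,\mathcal Q_r\bigr),
 \text{ for all systems }\mathcal Q_{j+1},\dots,\mathcal Q_r.
 \end{gathered}
\end{equation}
This is trivial for $j=0$, and its instance for $j-1$ gives \eqref{E:persist}.

By Lemmas~\ref{L:adjust} and~\ref{L:zero}, there is an $n$ such that the $n$-th term of the adjustment sequence of $\tup{X_{i,N}\mid i<4}$ in $\Sub W_N$ is $\tup{0,0,0,0}$. Define
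\[
 f_j(\xi)=y(\xi)^{(n)}_0\vee y(\xi)^{(n)}_1\vee d_j.
\]
The map
\[
 Y\mapsto(E'\otimes Y)+(U'\otimes W_N)
\]
is a lattice homomorphism on $\Sub W_N$: modulo $U'\otimes W_N$, it is $Y\mapsto(E'/U')\otimes Y$. By \eqref{E:persist}, it takes $X_{i,N}$ to $\varphi_j(y(0)_i)$. Consequently,
\[
 \varphi_j\bigl(y(0)^{(n)}_i\bigr)=U'\otimes W_N=\varphi_j(c_{j-1}),\qquad\text{for }i<4,
\]
and so $\varphi_j(f_j(0))=\varphi_j(c_{j-1}\vee d_j)=\varphi_j(c_j)$. This is \eqref{E:zero}. The integer $n$ depends only on $N$, and the computation uses nothing about the systems in the places after $j$, apart from \eqref{E:strong} for $j-1$. So it proves \eqref{E:strong} for $j$ as well.

To verify \eqref{E:one}, observe that $b\leq y(z_{j+1})$. By \eqref{E:finite} and Lemma~\ref{L:adjust}, the inequality $b\leq y(z_{j+1})^{(n)}$ holds in $K/\wh\pi_j$. Thus
\[
 1\geq f_j(z_{j+1})\geq b_0\vee b_1\vee d_j=1
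\]
in $K/\wh\pi_j$. The induction is complete.

\smallskip

\emph{The contradiction.} Since $z_{r+1}=0$, the congruences \eqref{E:one} and \eqref{E:zero}, for $j=r$, imply that $c_r\equiv1$ modulo $\wh\pi_r$. Both elements are in $L$, so $c_r\equiv1$ modulo $\pi_r$. However,
\[
 \varphi_r(1)/\varphi_r(c_r)\cong
 \Bigl(\bigotimes_{j=1}^r W_{N_j}\big/\bigl((s-\lambda_jt)W\bigr)_{N_j}\Bigr)\otimes\FF^k
\]
has dimension $2^rk>0$.
\end{proof}

\begin{corollary}\label{C:modular}
The free modular lattice and the free arguesian lattice on five generators have no congruence-preserving extension with $m$-permutable congruences, for any $m\geq2$.
\end{corollary}

\begin{proof}
Both varieties contain all subspace lattices of vector spaces.
\end{proof}

\section{Three generators}\label{S:three}

Yu.~I. Sorkin \cite{So} and R.~A. Dean \cite{De} proved that \emph{every countable lattice is a sublattice of a three-generated lattice}. We deduce from their theorem a version that keeps track of congruences.

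\begin{proposition}\label{P:three}
Every countable lattice $L$ has a three-generated continuous extension.
\end{proposition}

\begin{proof}
Adjoining a new zero and a new unit, each in a congruence class by itself, is a continuous extension. So we may assume that $L$ is bounded. Write $L=\{\,g_i\mid 0<i<\omega\,\}$ and put $g_0=1$.

Let $B$ be a three-generated lattice containing, as a sublattice, the lattice of finite subsets of a countably infinite set. List the atoms of this sublattice as $p$, $q$, $a_0$, $a_1$,~\dots, and put
\[
 o=p\vee q,\qquad b_i=o\vee a_i\quad(i<\omega).
\]
The $b_i$ are pairwise incomparable, their pairwise meets equal $o$, and none of $p$, $q$, $a_i$ is above $o$. Define an isotone map $f\colon B\to L$ by
\[
 f(b)=\begin{cases}
 0,&\text{if $b$ is above none of the $b_i$;}\\
 g_i,&\text{if $b$ is above $b_i$ and above no other $b_j$;}\\
 1,&\text{if $b$ is above at least two of the $b_i$.}
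 \end{cases}
\]
Let $\Lambda$ be the set of all $\tup{b,u}\in B\times L$ such that $f(b)\leq u$, and $u=0$ unless $b\geq o$. Ordered componentwise, $\Lambda$ is a lattice, with the operations
\begin{align*}
 \tup{b,u}\wedge\tup{b',u'}&=\tup{b\wedge b',\ u\wedge u'},\\
 \tup{b,u}\vee\tup{b',u'}&=\tup{b\vee b',\ u\vee u'\vee f(b\vee b')}.
\end{align*}
Since $f(o)=0$, we can identify $L$ with the sublattice $\{o\}\times L$. For $\theta\in\Con L$, let $\wh\theta$ relate $\tup{b,u}$ and $\tup{b',u'}$ if and only if $b=b'$ and $u\equiv u'\pmod\theta$. By the displayed formulas, $\wh\theta$ is a congruence. The conditions of Definition~\ref{D:cont} are immediate, and they remain true upon restriction to any sublattice of $\Lambda$ that contains $L$.

Let $L'$ be the sublattice generated by the three elements $\tup{b,f(b)}$, where $b$ is a generator of $B$. The first projection maps $L'$ onto $B$. So $L'$ contains $\tup{b,0}$, whenever $b\ngeq o$. Hence it contains
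\[
 \tup{p,0}\vee\tup{q,0}\vee\tup{a_i,0}=\tup{b_i,g_i},
\]
for all $i$, and also $\tup{b_i,g_i}\wedge\tup{b_0,1}=\tup{o,g_i}$, for all $i>0$. Thus $L\subseteq L'$, and $L'$ is the required extension.
\end{proof}

\begin{theorem}\label{T:three}
The free lattice $\FL(3)$ has no $m$-permutable continuous extension, for any $m\geq2$. In particular, it has no congruence-preserving extension with $m$-permutable congruences.
\end{theorem}

\begin{proof}
Let $L$ be the free modular lattice on five generators, and let $L'$ be a three-generated continuous extension of $L$, provided by Proposition~\ref{P:three}. If $\FL(3)$ had an $m$-permutable continuous extension, then so would $L'$, by Lemma~\ref{L:basic}(2), and so would $L$, by Lemma~\ref{L:basic}(3). This contradicts Theorem~\ref{T:modular}. The last statement follows from Lemma~\ref{L:basic}(1).
\end{proof}

We can now answer the questions of the Introduction for all free lattices.

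\begin{corollary}\label{C:free}
Let $L$ be the free lattice on a nonempty set $X$. The following are equivalent:
\begin{enumerate}
\item $L$ has a relatively complemented congruence-preserving extension.
\item $L$ has a sectionally complemented congruence-preserving extension.
\item $L$ has a congruence-preserving extension with $m$-permutable congruences, for some $m\geq2$.
\item $|X|\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $|X|\leq2$, then $L$ is Boolean, so (1) and (2) hold. Either of these implies (3), with $m=2$. If $|X|\geq3$, then $\FL(3)$ is a homomorphic image of $L$, so (3) fails by Lemma~\ref{L:basic} and Theorem~\ref{T:three}.
\end{proof}

\section{Discussion}\label{S:discussion}

Definition~\ref{D:cont} does not require that every congruence of $K$ be of the form $\wh\theta$. So additional operations do not help. If $L$ is one of the lattices of Theorems~\ref{T:modular} and~\ref{T:three}, then there is no algebra $K$ with $m$-permutable congruences and with a lattice reduct containing $L$ for which the restriction map $\Con K\to\Con L$ is bijective.

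The free modular lattice on three generators is finite, so \cite{GS} applies to it. In view of Corollary~\ref{C:modular}, one free modular lattice is left.

\begin{problem}
Does the free modular lattice on four generators have a congruence-preserving extension with permutable congruences?
\end{problem}

\begin{problem}
In which lattice varieties does every countable member have a relatively complemented congruence-preserving extension?
\end{problem}

All locally finite varieties have this property, by \cite{GLW}. The varieties of Theorem~\ref{T:modular} do not.

For a single $m$, the proof of Theorem~\ref{T:modular} applies Lemma~\ref{L:limit} exactly $m-1$ times. This suggests the last question.

\begin{problem}
Let $m\geq2$. Is there a countable lattice that has a congruence-preserving extension with $(m+1)$-permutable congruences, but none with $m$-permutable congruences?
\end{problem}

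\end{document}
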